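\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\wO}{\widetilde{O}}
\DeclareMathOperator{\Pic}{Pic}

\title{Volume preserving equivalence of quartic surfaces\\ in every coregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Ducat, a log Calabi--Yau pair $(\PP^3,\Delta)$ of coregularity at most one is determined up to volume preserving equivalence by its minimal log canonical centre. We prove the same in coregularity two, unless the singularities of $\Delta$ form one of fourteen configurations, and we give a counterexample for each of the fourteen. We also show that the quartic pairs which are not log canonical form a single class.
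\end{abstract}

\section{Introduction}

\subsection{Quartic pairs}

By a \emph{quartic} we mean any effective divisor $\Delta=\{G=0\}$ of degree four in $\PP^3_\CC$. It determines a volume form $\omega_\Delta=dx\wedge dy\wedge dz/G(x,y,z,1)$. For rational forms of top degree we write $\omega\simeq\omega'$ if some birational map takes $\omega$ to a constant multiple of $\omega'$. The pairs $(\PP^3,\Delta_1)$ and $(\PP^3,\Delta_2)$ are \emph{volume preserving equivalent} if $\omega_{\Delta_1}\simeq\omega_{\Delta_2}$. This relation preserves discrepancies, and hence log canonicity.

\paragraph{The minimal centre.}
If $(\PP^3,\Delta)$ is log canonical, let $\Sigma(\Delta)$ be the smooth minimal model of a minimal log canonical centre on a dlt modification. It is a volume preserving invariant (see \cite[\S4.4]{kollar} and \cite[\S2.3]{ducat}), and its dimension is the \emph{coregularity}. It is a point, an elliptic curve or a K3 surface. The last case occurs exactly when $\Delta$ is \emph{Du Val}, that is, normal with at worst Du Val singularities. The \emph{type} of $\Delta$ is then the sum of the Dynkin diagrams of its singular points.

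\subsection{Main result}

Ducat \cite[Theorem 1.2]{ducat} gave normal forms in coregularity at most one, which show that $\Sigma(\Delta)$ is a complete invariant in that range. We determine exactly which singularities allow this conclusion, and we remove the assumption of log canonicity.

\begin{defn}
A quartic is \emph{exceptional} if it is Du Val of one of the fourteen types
\[ kA_1\quad(0\le k\le 9),\qquad A_2,\qquad A_1+A_2,\qquad A_3,\qquad D_4. \]
\end{defn}

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item Every quartic pair $(\PP^3,\Delta)$ which is not log canonical is volume preserving equivalent to $(\PP^3,4H)$, where $H$ is a plane.
\item Let $(\PP^3,\Delta_1)$ and $(\PP^3,\Delta_2)$ be log canonical quartic pairs of any coregularity, with neither $\Delta_i$ exceptional. They are volume preserving equivalent if and only if $\Sigma(\Delta_1)\cong\Sigma(\Delta_2)$.
\item For each exceptional type there are quartics $\Delta_1,\Delta_2$ of that type with $\Sigma(\Delta_1)\cong\Sigma(\Delta_2)$, such that $(\PP^3,\Delta_1)$ and $(\PP^3,\Delta_2)$ are not volume preserving equivalent.
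\end{enumerate}
\end{thm}

For non-exceptional $\Delta$ the proof gives $\omega_\Delta\simeq dx\wedge dy\wedge dt/\Phi$, with $\Phi$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
$(\PP^3,\Delta)$ & $\Sigma(\Delta)$ & $\Phi$\\ \hline
not log canonical & & $1$\\
coregularity $0$ & a point & $xyt$\\
coregularity $1$ & $y^2=x^3+ax+b$ & $t(y^2-x^3-ax-b)$\\
coregularity $2$ & $y^2=x^3+a(t)x+b(t)$ & $y^2-x^3-a(t)x-b(t)$\\ \hline
\end{tabular}
\end{center}
The two middle rows are Ducat's theorem. In the last row one may use the minimal Weierstrass equation of \emph{any} elliptic fibration with a section on $\Sigma(\Delta)$. Such a fibration exists unless $\Delta$ has ten nodes and $\Pic\Sigma(\Delta)=\langle4\rangle\oplus10A_1$. That case has no such normal form, but Theorem~\ref{main}(2) still covers it.

\begin{rmk}\label{cremona}
If $\Delta$ is Du Val then $(\PP^3,\Delta)$ is plt, so $\Delta$ is the only divisor over $\PP^3$ along which $\omega_\Delta$ has a pole. A Cremona transformation is therefore volume preserving for two Du Val quartics exactly when it maps one birationally onto the other. Thus birational Du Val quartics of total Milnor number at least $10$ are Cremona equivalent. If each has a singularity other than a node, then $5$ suffices in place of $10$. Both bounds are optimal.
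\end{rmk}

We do not classify the pairs of exceptional type. By Theorem~\ref{main}(3), any such classification needs invariants beyond $\Sigma(\Delta)$.

\paragraph{Outline of the proof.}
In \S\ref{forms} we attach a volume form to a genus one fibration with a multisection of degree two. Fibrations of a K3 surface whose fibres meet in at most three points give equivalent forms. In \S\ref{nonk3} we treat all quartics which are not Du Val, which includes a short new proof of Ducat's theorem. In \S\ref{connect} we connect fibrations to one another by strong approximation. In \S\ref{except} we construct the counterexamples, and separate them by following lattice-theoretic data through the Sarkisov program. The pieces are assembled in \S\ref{conclusion}.

\subsection{The two-dimensional case}

We often use the following observation. If the coefficient of a form does not involve the coordinate $x$, then it can be absorbed into $x$. Thus
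\begin{equation}\label{absorb}
g(y)\,dx\wedge dy\simeq dx\wedge dy,\qquad g(y,z)\,dx\wedge dy\wedge dz\simeq dx\wedge dy\wedge dz .
\end{equation}

\begin{eg}\label{cubics}
Let $\omega_Q=dx\wedge dy/Q$, where $Q\ne0$ has degree at most three, and regard $Q$ as a plane cubic. If this cubic is singular, we can choose coordinates in which $Q=a(x)y+b(x)$ with $a\in\{x,1,0\}$. If $a=x$ then $\omega_Q=\frac{dx}x\wedge\frac{dQ}Q$. Otherwise $\omega_Q$ is $dx\wedge\frac{dQ}Q$ or $dx\wedge dy/b(x)$, and so $\omega_Q\simeq dx\wedge dy$.
\end{eg}

\subsection{Relationship to other work}

\subsubsection{Coregularity at most one}
Ducat's theorem refines, for log canonical pairs, Mella's result that rational quartics are Cremona equivalent to a plane \cite{mella}. Later work in coregularity zero includes toric models for Fano threefolds \cite{lmv} and the classification of the quartics whose complement contains a torus \cite{afm,mo}.

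\subsubsection{Coregularity two}
The smooth case of Theorem~\ref{main}(3) is due to Oguiso \cite{oguiso}. Araujo, Corti and Massarenti \cite{acm} applied the volume preserving Sarkisov program of \cite{ck} to general quartics which are smooth or have one $A_1$ or $A_2$ point. Araujo, Paiva and Zikas \cite{apz} applied it to smooth quartics of Picard rank two. We use the same program, but we do not need to list the threefold links.

\subsubsection{Neighbouring elliptic fibrations}
The relation between Kneser's neighbouring lattices and elliptic fibrations on a K3 surface is due to Elkies; see \cite[\S5]{ek} and \cite[\S2]{be}. Proposition~\ref{kneser} is a version of Kneser's connectedness theorem which keeps track of the discriminant group. Recording determinants together with spinor norms for this purpose follows Miranda and Morrison \cite{mm}. The invariant in \S\ref{spinor} is modelled on the classical spinor characters of ternary forms.

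\subsection{Notation}
Lattices are even, root lattices are negative definite, and $q(x)=x^2/2$. A lattice is \emph{hyperbolic} if it has signature $(1,r)$ for some $r\ge0$, and $U$ is the unimodular hyperbolic plane. The \emph{divisibility} of $x\in L$ is the positive generator of $x\cdot L$. We put $L_p=L\otimes\ZZ_p$ and write $s_x$ for the reflection in $x$. The group $\wO(L)$ consists of the isometries acting trivially on $L^\vee/L$, and $O^+(L)$ of those preserving the positive cone. The spinor norm is normalised by $\theta(s_x)=-q(x)$. For isotropic $F$ and $b\perp F$, the \emph{Eichler transvection} is the isometry
\[ y\mapsto y+(y\cdot F)b-(y\cdot b)F-q(b)(y\cdot F)F. \]
Finally, $\KK=\CC(t)$.

\section{Volume forms attached to genus one fibrations}\label{forms}

\subsection{Double covers}

Let $k\subset k'$ be a quadratic extension of function fields of surfaces, and let $\sigma\neq0$ be a $2$-form of $k'$. A $3$-form on $k(Y)$ is \emph{attached to $(k,\sigma)$} if it can be written as $dY\wedge\beta/\mu(Y)$ and has residue $\sigma$ along $\mu=0$. Here $\beta$ is a $2$-form of $k$, and $\mu$ is the minimal polynomial of a generator $y$ of $k'/k$.

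\begin{lem}\label{double}
Any two forms attached to $(k,\sigma)$ are equivalent.
\end{lem}
\begin{proof}
Given $y$, the residue determines $\beta=\mu'(y)\sigma$. Any other generator is $ay+b$ with $a,b\in k$, and the substitution $Y\mapsto aY+b$ preserves the shape of the form and its residue.
\end{proof}

\subsection{Genus one curves}

Let $C$ be a smooth genus one curve over $\KK$, and let $\sigma=\eta\wedge dt$ for a nonzero regular $1$-form $\eta$ on $C$. A divisor $A$ of degree two or three on $C$ gives an affine equation $\Phi(x,y)=0$ for $C$. In degree two, $x$ is the map defined by $|A|$, and the equation expresses $y^2$ as a polynomial of degree at most four in $x$. In degree three it is the cubic equation of the embedding by $|A|$. We scale $\Phi$ by the unique element of $\KK^\times$ for which
\[ \omega_A=dx\wedge dy\wedge dt/\Phi \]
has residue $\sigma$.

\begin{prop}\label{indep}
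If $C$ has a divisor of degree two, then all the forms $\omega_A$ are equivalent.
\end{prop}
\begin{proof}
Fix $A$ of degree two, so that $\omega_A$ is attached to $(\KK(x),\sigma)$. If $A'\not\sim A$ has degree two, then $(x,x')$ embeds $C$ in $\PP^1\times\PP^1$ as a curve $\Psi=0$ of bidegree $(2,2)$. A $\KK^\times$-multiple of $dx\wedge dx'\wedge dt/\Psi$ is attached both to $(\KK(x),\sigma)$ and to $(\KK(x'),\sigma)$.

If $A'$ has degree three, then $A'-A$ is the class of a $\KK$-point. Place this point at infinity on the $y$-axis. The cubic equation is then quadratic in $y$, and $x$ is the map defined by $|A|$. So $\omega_{A'}$ is attached to $(\KK(x),\sigma)$. In both cases Lemma~\ref{double} applies.
\end{proof}

\subsection{K3 surfaces}

Let $S$ be a projective K3 surface with holomorphic $2$-form $\sigma$. Put $L=\Pic S$ and $\Gamma=O^+(L)\cap\wO(L)$. We use the following standard facts \cite[Chapters 2, 8 and 15]{huy}. The Weyl group lies in $\Gamma$, and by the Torelli theorem every element of $\Gamma$ is the product of a Weyl group element and an automorphism of $S$. If $x,y$ are nef and $w$ is in the Weyl group, then
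\begin{equation}\label{weyl}
x\cdot wy\ge x\cdot y .
\end{equation}
The Weyl orbit of a primitive isotropic vector in the closed positive cone contains a unique nef vector, which is the fibre class of a genus one fibration.

\begin{defn}
Let $\sI$ be the set of primitive isotropic vectors of divisibility $1$ or $2$ in the closed positive cone of $L$. Let $\approx$ be the equivalence relation on $\sI$ generated by
\[ F\approx\gamma F\quad\text{for }\gamma\in\Gamma,\qquad\qquad F\approx F'\quad\text{if }F\cdot F'\le3 .\]
\end{defn}

The generic fibre of the fibration associated with $F\in\sI$ has a divisor of degree two. Proposition~\ref{indep} therefore gives a form $\omega_F$, well defined up to equivalence.

\begin{prop}\label{edges}
If $F\approx F'$ then $\omega_F\simeq\omega_{F'}$.
\end{prop}
\begin{proof}
Invariance under $\Gamma$ follows from the Torelli theorem. Suppose that $F\cdot F'\le3$. By \eqref{weyl} we may assume that $F$ and $F'$ are nef and distinct. Let $t,t'\colon S\to\PP^1$ be the two fibrations. A genus one curve has no function of degree one, so $F\cdot F'$ is $2$ or $3$. If it is $2$, both forms are attached to $(\CC(t,t'),\sigma)$.

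If it is $3$, then $H^0(S,F+F')$ has dimension five, with a basis $1,t,t',tt',y$. Restriction to a general fibre $t=c$ has kernel spanned by $t-c$ and $(t-c)t'$. Hence $1,t',y$ embed that fibre as a plane cubic. The same holds with $t$ and $t'$ exchanged. So if $\Phi(t,t',y)$ is the irreducible polynomial vanishing on $S$, and $\omega=dt\wedge dt'\wedge dy/\Phi$, we can take $\omega_F=c(t)\omega$ and $\omega_{F'}=c'(t')\omega$. Both have residue $\sigma$, so $c(t)=c'(t')$.
\end{proof}

Now suppose that $S$ is the minimal resolution of a Du Val quartic $\Delta$. Let $h\in L$ be the hyperplane class, and let $R\subset h^\perp$ be the root lattice spanned by the exceptional curves.

\begin{prop}\label{start}
If $e,e'\in R$ are orthogonal roots, then $F=h-e-e'$ lies in $\sI$ and $\omega_\Delta\simeq\omega_F$.
\end{prop}
\begin{proof}
Using the Weyl group of $R$, we may assume that $e$ is the fundamental cycle of a singular point. Projection from this point is a morphism $S\to\PP^2$ of degree two, given by $h-e$. The equation of $\Delta$ is quadratic along the fibres of the projection, so $\omega_\Delta$ is, up to a constant, attached to $(k,\sigma)$ with $k=\CC(\PP^2)$.

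We have $F^2=0$ and $F\cdot(h-e)=2$. Let $cF_0$ be the nef vector in the Weyl orbit of $F$, with $F_0$ primitive. Since $h-e$ is free and big, $F_0\cdot(h-e)\ge2$. By \eqref{weyl} equality holds and $c=1$. Thus $F\in\sI$, and the general member of $|F_0|$ is a double cover of a line in $\PP^2$. It follows that $t\in k$ and $k=\KK(x)$, where $x$ has degree two on the generic fibre. So $\omega_F$ is also attached to $(k,\sigma)$.
\end{proof}

\section{Quartics which are not Du Val}\label{nonk3}

\begin{prop}\label{product}
If a quartic $\Delta$ is not Du Val, then $\omega_\Delta\simeq\frac{dw}w\wedge\omega_Q$ for some nonzero polynomial $Q$ in two variables of degree at most three.
\end{prop}
\begin{proof}
Whenever \eqref{absorb} applies we can take $Q=1$. If $\Delta$ has a point of multiplicity at least three, its equation is $G=a_3(x,y)z+a_4(x,y)$. Either $a_3=0$ and \eqref{absorb} applies, or we take $w=G$ and $Q=a_3$, as in \cite[\S5.1]{ducat}.

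Otherwise $\Delta$ has a double point, and $G=a_2z^2+2a_3z+a_4$ with $a_2\ne0$. Replacing $z$ by the coordinate $a_2z+a_3$ gives
\[ \omega_\Delta\simeq\omega=\frac{dx\wedge dy\wedge dz}{z^2-f(x,y)},\qquad f=a_3^2-a_2a_4 .\]
This is the volume form of a sextic in $\PP(1,1,1,3)$, so we may apply projective transformations to the plane sextic $f$. The surface $z^2=f$ is not birational to a K3 surface. If it were, $\Delta$ would be irreducible of geometric genus one, so its adjoint ideal would be trivial and it would be Du Val. We distinguish three cases.

\paragraph{The sextic has multiplicity at most two everywhere.}
It cannot be reduced, since then it has only $A_n$ singularities and $z^2=f$ is birational to a K3 surface. A double component would meet any residual curve in a triple point. So $f=Q^2$ for a cubic $Q$, and we take $w=(z-Q)/(z+Q)$.

\paragraph{The sextic is zero or has a point of multiplicity at least four.}
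In suitable affine coordinates $(s,t)$ we have $f=f_4(t)s^2+f_5(t)s+f_6(t)$ with $\deg f_4\le3$. If $f_4=f_5=0$ then \eqref{absorb} applies. Otherwise the affine conic $z^2=f$ has a $\KK$-point $(s_0,z_0)$: use Tsen's theorem if it is smooth, and its vertex if not. Put $s=s_0+r$ and $z=z_0+ry$. Then $z^2-f=r(rQ+l)$ with $Q=y^2-f_4(t)$ and $l\in\KK[y]$. The Jacobian of the substitution is $r$, so $w=rQ+l$ works.

\paragraph{The sextic has a triple point.}
Write $f=f_3s^3+f_4s^2+f_5s+f_6$ with $\deg f_i(t)\le i$ and $f_3\neq0$. Multiplying the coordinates $s$ and $z$ by $f_3$ and completing the cube gives
\[ \omega\simeq\frac{du\wedge dz\wedge dt}{z^2-u^3-a(t)u-b(t)},\qquad \deg a\le8,\quad\deg b\le12 .\]
This is the volume form of a hypersurface of degree $12$ in $\PP(1,1,4,6)$, so we may move any value of $t$ to infinity.

If $4a^3+27b^2=0$ then $u^3+au+b=(u-c)^2(u+2c)$, where $c(t)$ has degree at most four, and we may assume at most three. Put $r=u-c$, $z=ry$ and $Q=y^2-3c$. The form becomes $dr\wedge dy\wedge dt/r(Q-r)$, and we take $w=r/(Q-r)$.

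Suppose that $4a^3+27b^2\ne0$. The surface is not birational to a K3 surface, so its Weierstrass equation is not minimal at some point, say $t=\infty$. Thus $\deg a\le4$ and $\deg b\le6$. If the equation is still not minimal for these weights, we may assume that $(a,b)=(a_0l^4,b_0l^6)$ with $a_0,b_0\in\CC$ and $l\in\{1,t\}$. Rescaling $u$ and $z$ gives $\frac{dt}l\wedge\omega_Q$ with $Q=z^2-u^3-a_0u-b_0$, and we are done, by \eqref{absorb} if $l=1$.

In the remaining case we have a rational elliptic surface with a section, on which the divisor of $du\wedge dt/z$ is minus the fibre at infinity. Such a surface is obtained by resolving a pencil of plane cubics $P+tQ=0$, and then $du\wedge dt/z$ is a constant multiple of $\omega_Q$. The form $dx\wedge dy\wedge dt/(P+tQ)$ also has residue $\omega_Q$, so it is equivalent to $\omega$ by Proposition~\ref{indep}. We take $w=P+tQ$.
\end{proof}

\section{Connecting the genus one fibrations}\label{connect}

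\subsection{Strong approximation}

If $F\in\sI$ has divisibility one, then $L\cong U\oplus W_F$ with $W_F=F^\perp/\ZZ F$. The lattice $W_F$ carries a \emph{marking}, namely the natural isomorphism $W_F^\vee/W_F\cong L^\vee/L$. An isomorphism $W_F\cong W_{F'}$ of marked lattices extends to an element of $\Gamma$ taking $F$ to $F'$.

\begin{prop}\label{kneser}
Let $F\in\sI$ have divisibility one and put $W=W_F$. Suppose that $W$ has rank at least three, that $W_p$ has a unimodular sublattice of rank two for each prime $p\ge5$, and that either
\begin{enumerate}
\item[(a)] $W_2$ contains $U_2$, or
\item[(b)] $W_3$ contains $U_3$, and $\wO(W_2)$ has an element of spinor norm $5$.
\end{enumerate}
Then $F\approx F'$ for every $F'\in\sI$ of divisibility one.
\end{prop}
\begin{proof}
Put $V=W\otimes\QQ$, and let $\ell=2$ in case (a) and $\ell=3$ in case (b). An element $g=(g_p)$ of the finite adelic orthogonal group of $V$ defines a lattice $gW\subset V$, with marking transported by $g$. Every marked lattice $W_{F'}$ is isomorphic to some $gW$. This is because signature and discriminant form determine the genus, and $O(W_p)\to O(W_p^\vee/W_p)$ is surjective \cite[Corollary 1.9.4, Theorem 1.9.5]{nikulin}.

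Let $\sG$ be the set of $g$ such that $gW\cong W_{F'}$ as marked lattices for some $F'\approx F$. We must show that $\sG$ is the whole group. It contains $1$, and it is stable under $O(V)$ on the left and under the open subgroup $\prod_p\wO(W_p)$ on the right.

\paragraph{Neighbours.}
Let $w\in W_\ell$ satisfy $q(w)=\ell a$ with $a$ an $\ell$-adic unit. We claim that $\sG$ is stable on the right under $s_w$, placed at the prime $\ell$. Since $gs_w=s_{g_\ell w}g$, it is enough to show that $s_w\in\sG$, for an arbitrary starting vector $F$. By approximation we may assume that $w\in W$. Let $F,F^*$ be the standard basis of $U$ and put
\[ F'=\ell F^*+w-aF .\]
This vector is isotropic, with $F'\cdot F=\ell$ and $F'\cdot F^*=-a$. So it has divisibility one and $F'\approx F$. The map $\psi(x)=x-\frac{x\cdot w}\ell F$ induces an isometry $V\to W_{F'}\otimes\QQ$. For $p\ne\ell$ it identifies $W_p$ with $(W_{F'})_p$, respecting markings. At $\ell$ it does the same for $s_wW_\ell$, because
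\[ \psi(s_wx)\equiv x+\frac{x\cdot w}aF^*\pmod{\QQ_\ell F'} .\]
This proves the claim.

\paragraph{The prime $\ell$.}
The group generated by $\wO(W_\ell)$ and these reflections is $O(V\otimes\QQ_\ell)$. To see this, let $u_1,u_2$ be the standard basis of $U_\ell\subset W_\ell$. The reflections in $u_1+cu_2$, with $c$ of valuation $0$ or $1$, generate $O(U\otimes\QQ_\ell)$. The integral Eichler transvections along $u_1$ and $u_2$ lie in $\wO(W_\ell)$, and conjugation by the diagonal torus gives all Eichler transvections along $u_1$ and $u_2$. These move any anisotropic vector into $U\otimes\QQ_\ell$. So the group contains every reflection. Hence $\sG$ is stable on the right under $O(V\otimes\QQ_\ell)$.

\paragraph{Spinor norms.}
Since $\dim V\ge3$ and $V$ is isotropic at $\ell$, the kernel of $(\det,\theta)$ in $O(V)$ is dense in the corresponding adelic kernel away from $\ell$. This is the strong approximation theorem \cite[104:4]{omeara}. It is therefore enough to arrange $(\det,\theta)(g_p)=(1,1)$ for all $p\ne\ell$, by multiplying on the left by $O(V)$ and on the right by $\prod_p\wO(W_p)$.

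On $O(V)$ the map $(\det,\theta)$ takes every value in $\{\pm1\}\times\QQ_{>0}$ modulo squares \cite[101:8]{omeara}. So we may first make every $\theta(g_p)$ a unit. Next consider the prime in $\{2,3\}$ other than $\ell$, where we use the rational values $(-1,1)$ and $(1,\ell)$. They suffice in case (a), since $2$ generates $\ZZ_3^\times$ modulo squares. In case (b) they suffice together with the given element, since $3$ and $5$ generate $\ZZ_2^\times$ modulo squares. Finally, for $p\ge5$ the form $q$ represents every unit on $W_p$. The corresponding reflections lie in $\wO(W_p)$, and their products give all of $\{\pm1\}\times\ZZ_p^\times$.
\end{proof}

\subsection{Quartics with a singularity other than a node}

\begin{prop}\label{nonnodal}
Let $\Delta$ be a non-exceptional Du Val quartic which is not of type $kA_1$. Then $\omega_\Delta\simeq\omega_F$ for some $F$ satisfying the hypotheses of Proposition~\ref{kneser}.
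\end{prop}
\begin{proof}
The Dynkin diagram of $R$ has an edge and at least four vertices, and it is not $D_4$. So it has an induced subdiagram $R'$ of type
\[ A_4,\qquad A_1+A_3,\qquad 2A_1+A_2\qquad\text{or}\qquad 2A_2 .\]
Indeed $D_4$ is the only other diagram on four vertices with an edge, while $D_5$ and $A_1+D_4$ both contain $A_1+A_3$.

Choose $A_1+A_2\subset R'$, with simple roots $e$ and $r_1,r_2$, and put $F=h-e-r_1$. Then $\omega_\Delta\simeq\omega_F$ by Proposition~\ref{start}. As $F\cdot r_2=-1$, the vectors $F,r_2$ span a copy of $U$. Its complement $W'\subset W$ in $\ZZ h\oplus R'$ has rank three, and $|\det W'|$ is $20$, $32$, $48$ or $36$ respectively. This gives the condition at $p\ge5$. The vector $x=2h-e-4r_1-2r_2\in W'$ has $q(x)=-5$, so $s_x\in\wO(W_2)$ has spinor norm $5$.

In the first two cases $W'_3$ is unimodular of rank three, so it contains $U_3$. In the other two cases let $e'$ be the fourth simple root of $R'$. For $2A_1+A_2$, the vectors $h-2e$ and $e'$ of $W'$ span $\langle-4\rangle\oplus\langle-2\rangle$, which is $U_3$ over $\ZZ_3$. For $2A_2$, the vector $y=e'-r_2+2F\in W'$ has $q(y)=-2$ and $x\cdot y=-1$, so $x$ and $y$ span $U_2$ over $\ZZ_2$.
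\end{proof}

\subsection{Quartics with at least ten nodes}

Let $\Delta$ have type $kA_1$ with $k\ge10$. Choose ten exceptional curves $e_1,\dots,e_{10}$, and put
\[ M=\ZZ h\oplus\ZZ e_1\oplus\dots\oplus\ZZ e_{10},\qquad e_I=\sum_{i\in I}e_i,\qquad F_{ij}=h-e_i-e_j .\]
By Proposition~\ref{start}, $\omega_\Delta\simeq\omega_{F_{12}}$.

\begin{prop}\label{nodal}
If $L\ne M$, then $F_{12}\approx F$ for some $F$ satisfying the hypotheses of Proposition~\ref{kneser}.
\end{prop}
\begin{proof}
We first show that the quadratic space $(L/2L,q)$ contains $U/2U$. If $L$ has rank at least $12$ then $L$ contains $U$ \cite[Corollary 14.3.8]{huy}. Otherwise $L/M$ is a nontrivial finite $2$-group, so $L\setminus M$ contains a vector $x=(ah+e_I)/2$ with $a\in\{0,1\}$. Since $q(x)=(2a-|I|)/4$ is an integer, $I$ is not empty, and $x\cdot e_i$ is odd for $i\in I$. If $|I|=10$ then $q(x)=-2$. If not, we can make $q(x)$ even by adding, if necessary, some $e_j$ with $j\notin I$. Then $x$ and $e_i$ span $U/2U$.

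If $F_{12}$ has divisibility one, put $F=F_{12}$. Suppose that it has divisibility two. Let $u_1,u_2$ be the standard basis of $U/2U$. The vectors $u_2$ and $u_1+y-q(y)u_2$, for $y\perp u_1,u_2$, span $L/2L$. They are isotropic and lie outside the radical of the bilinear form. The functional $x\mapsto x\cdot F_{12}/2$ is nonzero on one of them, which we lift to $x\in L$ with $x\cdot F_{12}=2$. Then $F=x-\frac{q(x)}2F_{12}$ is isotropic of divisibility one, and $F\cdot F_{12}=2$.

Write $L=U\oplus W$ accordingly. For odd $p$ the lattice $M_p$ is unimodular of rank $11$. So the form on $W/pW$ has rank at least nine, and $W_p\supset U_p$.

It remains to find the element of $\wO(W_2)$ required in (b). Let $J$ be the span of the vectors $e_i-e_{i+1}$ for $i\le8$, with the intersection form divided by two. Then $J\cong A_8$, so $J/2J$ is nondegenerate. The sublattice $J\cap W$ is primitive of corank at most two, so its bilinear form has rank at least four modulo $2$. By Hensel's lemma it contains $U_2$ over $\ZZ_2$. Thus $W_2$ has isotropic vectors $y_1,y_2$ with $y_1\cdot y_2=2$. The isometry
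\[ x\mapsto x+2(x\cdot y_2)y_1-\tfrac25(x\cdot y_1)y_2 \]
multiplies $y_1$ by $5$ and $y_2$ by $1/5$. It lies in $\wO(W_2)$ and has spinor norm $5$.
\end{proof}

\begin{prop}\label{ten}
If $L=M$, then $\alpha F_{12}\approx F_{12}$ for every $\alpha\in O^+(L)$.
\end{prop}
\begin{proof}
The relation $\approx$ is $O^+(L)$-invariant, so the $\alpha$ with this property form a group $\sH\supset\Gamma$. It suffices to show that its image $\overline\sH$ is all of $O(L^\vee/L)$. Since $F_{ij}\cdot F_{ik}=2$, the group $\sH$ contains the permutations of the $e_i$.

All intersection numbers in $L$ are even. If $r\in L$ and $r^2\equiv4\pmod8$, then $t_r(x)=x+(x\cdot r)r/2$ is an isometry of $L^\vee/L$ which depends only on $r$ modulo $2L$. Say that $r\equiv ah+e_I$ has \emph{shape} $(a,|I|)$. The possible shapes are
\[ (0,2),\quad(1,0),\quad(1,4),\quad(0,6),\quad(1,8),\quad(0,10). \]
We claim that every $t_r$ lies in $\overline\sH$. It is enough to check one vector of each shape. The reflections in $e_1-e_2$, $h-2e_1$ and $h-e_{1234}$ are integral and fix $F_{12}$, which gives the first three shapes. If $r\cdot r'\equiv2\pmod4$ then $t_rt_{r'}t_r=t_{r+r'}$. The pairs $(h+e_{1234},\,h+e_{4567})$ and $(e_{123456},\,h+e_{6789})$ therefore give the next two.

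For the last shape, consider the eight classes $r$ in
\[ e_1+\dots+e_{10}+\langle h+e_{12},\ h+e_{34},\ h+e_{56}\rangle\subset L/2L .\]
Their intersection numbers are divisible by four, so the product of the $t_r$ is $x\mapsto x+\sum_r(x\cdot r)r/2$. This is the identity, because a polynomial of degree two sums to zero over $\mathbb F_2^3$. Exactly one of the eight classes has shape $(0,10)$, and the claim follows.

Now let $\alpha\in O(L^\vee/L)$ fix $e_i/2$ for all $i>j$, where $j\geq1$. Then $\alpha$ preserves the span of $h/4,e_1/2,\dots,e_j/2$. So $\alpha(e_j/2)=y/2$, where $y=ah+e_I$, $I\subset\{1,\dots,j\}$ and $y^2\equiv-2\pmod8$. If $I$ is a proper subset, compose with a permutation to get $j\notin I$, and then with $t_{y+e_j}$. The result fixes $e_i/2$ for all $i\geq j$. If $I=\{1,\dots,j\}$, then $(y/2)\cdot z\equiv z^2\pmod\ZZ$ for all $2$-torsion elements $z$ of the span. The class $e_j/2$ has this property only if $j=1$, and then $y=e_1$.

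By descending induction we may assume that $\alpha$ fixes every $e_i/2$. Then $\alpha(h/4)=\pm h/4$, so $\alpha$ is $1$ or $t_h$.
\end{proof}

\section{The fourteen exceptional types}\label{except}

\subsection{The examples}\label{examples}

Let $R$ be an exceptional type and let $M=\ZZ h\oplus R$, with $h^2=4$. Let $m$ be a sufficiently divisible positive integer, and put
\[ n=m(2m-1),\qquad L=M\oplus\ZZ v_0,\qquad v_0^2=-2n .\]
As $L$ has rank at most $11$, it embeds primitively in the K3 lattice \cite[Theorem 1.12.4]{nikulin}. Let $S$ be a very general K3 surface with $\Pic S=L$, where the identification is chosen so that $h$ is nef. Its automorphisms act as $\pm1$ on the transcendental lattice, and hence on $L^\vee/L$.

The vector $u=mh+v_0$ has square $2m$, and $u\cdot L\subset m\ZZ$. So $g=-s_u$ lies in $O^+(L)$, and
\begin{equation}\label{gv}
gv_0=(1-4m)v_0-2nh .
\end{equation}
Since $h\cdot L=4\ZZ$, no elliptic curve has degree $1$ or $2$ with respect to a vector in $O(L)h$. By \cite{sd}, the class $h$ and the nef vector in the Weyl orbit of $gh$ define Du Val quartics $\Delta_1$ and $\Delta_2$. Both have type $R$ and minimal resolution $S$.

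For the rest of this section we suppose that there is a volume preserving map $\varphi\colon(\PP^3,\Delta_1)\dashrightarrow(\PP^3,\Delta_2)$, and we seek a contradiction. By Remark~\ref{cremona}, $\varphi$ induces an automorphism of $S$. It pulls the hyperplane class of $\Delta_2$ back to $\gamma gh$, where $\gamma\in O^+(L)$ acts as $\pm1$ on $L^\vee/L$. In particular
\begin{equation}\label{gammav}
\gamma v_0\equiv\pm v_0\pmod{2nL}.
\end{equation}

\subsection{Sarkisov links}

A \emph{model} is a projective $\QQ$-factorial terminal threefold $X$, with a birational map to $\PP^3$, on which $\omega_{\Delta_1}$ has no zeros. The polar divisor $D\sim-K_X$ is then the transform of $\Delta_1$, and $(X,D)$ is plt. By adjunction $D$ has Du Val singularities and trivial canonical class, so its minimal resolution is $S$. We write $j_X\colon S\to X$ for the resulting morphism, and put $a_X=-j_X^*K_X\in L\otimes\QQ$.

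By \cite[Theorem 1]{ck}, $\varphi$ is a composition of Sarkisov links in which all the threefolds are models. A link between Mori fibre spaces $\pi\colon X\to B$ and $X'\to B'$ is a two-ray game over a base $T$:
\[ T\leftarrow B\leftarrow X\leftarrow Z=Z_0\dashrightarrow\cdots\dashrightarrow Z_r=Z'\to X'\to B'\to T .\]
Here $\rho(Z_i/T)=2$, and the dashed arrows are flips, flops or inverse flips over $T$. Either $Z\to X$ is an extremal divisorial contraction and $B=T$, or $Z=X$, and likewise on the right.

The relative nef cones of the $Z_i$ cover a cone whose two edges define the first nontrivial contractions of $Z$ and $Z'$ in this diagram. Both contractions are $K$-negative, and their curves cover at least a divisor. So $-K_Z$ lies in the interior of this cone, and some $-K_{Z_i}$ is nef and big over $T$.

If $B$ is a surface, then $S\to B$ has degree two. Its covering involution $\iota$ is non-symplectic because $B$ is rational, so it acts as $-1$ on $L^\vee/L$. If $B$ or $T$ is a curve, then it is $\PP^1$ and $S$ is a genus one fibration over it, since $D$ cuts out an anticanonical curve on the geometrically rational generic fibre.

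When $\rho(B)\le1$ we define a nef class $x_X\in L$. Terminal weak Fano threefolds are bounded, so there is an integer $\nu$ such that $|{-\nu K}|$ is free and $(-K)^3\le\nu$ for all of them \cite{kmmt}, \cite[Proposition 5.1]{blz}. If $B$ is a point, put $x_X=\nu a_X$. If $B$ is a curve, let $x_X$ be the fibre class. If $B$ is a surface, then it has Du Val singularities \cite[Theorem 1.2.7]{mp} and so is a del Pezzo surface. In this case let $x_X$ be the pullback of $-K_B$, so that $x_X^2\le18$.

\begin{lem}\label{bound}
Let $N=36\nu^3$, and consider a link with $T$ a point. Then $x_X^2\le N$ and $\nu a_X\cdot x_X\le N$, and $|{-\nu K_Z}|$ has no fixed component. Moreover there is a nef and big $z\in L$ such that $z^2$, $z\cdot x_X$ and $z\cdot x_{X'}$ are at most $N$.
\end{lem}
\begin{proof}
The bound on $x_X^2$ is clear. We have $a_X\cdot x_X\le\nu^2$ if $B$ is a point, and $a_X\cdot x_X\le9$ if $B$ is a curve. If $B$ is a surface with discriminant curve $\Xi$, then $\pi_*K_X^2\equiv-4K_B-\Xi$, so $a_X\cdot x_X\le4K_B^2\le36$.

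Choose $Z_i$ weak Fano and put $z=\nu a_{Z_i}$, so that $0<z^2\le\nu^3$. The system $|{-\nu K_{Z_i}}|$ is free. The transform on $X$ of a general member lies in $|{-\nu K_X}|$, and $Z_i\dashrightarrow X$ is an isomorphism at the generic point of $D$. Hence $\nu a_X-z$ is an effective $\QQ$-divisor class, and $z\cdot x_X\le N$. The same applies to $X'$.
\end{proof}

\subsection{The thirteen types other than $A_1+A_2$}\label{thirteen}

For these types, every primitive isotropic vector $F\in M$ has divisibility two. Indeed its divisibility $c$ satisfies $c^2|\det(F^\perp/\ZZ F)|=|\det M|$. For $R=kA_1$, apply this identity to $M$ with the form divided by two, which is an integral form of determinant $\pm2$. In the other cases $R\subset D_4$. Writing $F=ah+y$, we have $4\mid y^2$, so $y\in2D_4^\vee$ and $c$ is even. Here $|\det M|$ is $12$ or $16$, and $c=4$ would make $F^\perp/\ZZ F$ an even definite unimodular lattice of rank two or three, which is impossible.

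Assume that $n$ is even and $2n>N^2+2$. Define
\[ \sC=\{v\in O(L)v_0 : v\equiv v_0\bmod nL\},\qquad \lambda_v(y)=\frac{y\cdot v}{2n}\quad(v\in\sC). \]
The functional $\lambda_v$ takes integer values on $L$, and $L=v^\perp\oplus\ZZ v$ with $v^\perp\cong M$.

\begin{lem}\label{small}
Let $v\in\sC$, and let $x\in v^\perp$ be nonzero with $x^2\ge0$.
\begin{enumerate}
\item Let $y\in L$ with $y^2\ge-2$. If $x\cdot y=0$, or if $x^2>0$ and $|x\cdot y|\le N$, then $y\in v^\perp$.
\item If $x^2>0$ and $x$ is fixed by a non-symplectic involution $\iota$, then $\iota v=-v$.
\item If $x=F$ is primitive and isotropic, then $v+snF\in\sC$ for all $s\in\ZZ$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $y=y_0-\lambda_v(y)v$ with $y_0\in v^\perp$. The Hodge index theorem gives $y_0^2\le N^2$, so $-2\le N^2-2n\lambda_v(y)^2$. Hence $\lambda_v(y)=0$.

(2) The vector $(v+\iota v)/2n$ lies in $L$. As $v$ and $\iota v$ lie in the negative definite lattice $x^\perp$, its square has absolute value at most $2/n$. So it is zero.

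(3) Since $F\cdot L=2\ZZ$, the Eichler transvection defined by $F$ and $b=sv/2$ is integral. It takes $v$ to $v+snF$.
\end{proof}

\begin{defn}
A Mori fibred model $X\to B$ is \emph{adapted} to $v\in\sC$ if either
\begin{enumerate}
\item $\dim B\le1$ and $\lambda_v$ vanishes on $j_X^*N^1(X)$, or
\item $\dim B=2$, $\iota v=-v$, and $\lambda_v(a_X)$ is an even integer.
\end{enumerate}
\end{defn}

\begin{prop}\label{adapted}
If one end $X\to B$ of a link is adapted to some $v\in\sC$, then the other end is adapted to some $v'\in\sC$.
\end{prop}
\begin{proof}
We consider the three possible dimensions of $T$.

\paragraph{Links over a point.}
We first show that $\lambda_v$ vanishes on $j_Z^*N^1(Z)$. If $B$ is a curve then $Z=X$ and there is nothing to prove. Otherwise $x=x_X$ lies in $v^\perp$ and has positive square, and $j_Z^*N^1(Z)$ is spanned by $x$ and $a_Z$. Take a general $G\in|{-\nu K_Z}|$. Since $a_X-a_Z$ is effective, $x\cdot j_Z^*G\le N$ by Lemma~\ref{bound}. A component of $j_Z^*G$ is either contracted by $j_Z$, or has coefficient at least one, because $Z$ has isolated singularities. In both cases its degree against $x$ lies between $0$ and $N$. So $\lambda_v(a_Z)=0$ by Lemma~\ref{small}(1).

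This vanishing passes across each small modification $Z_i\to\overline Z\leftarrow Z_{i+1}$. Indeed an ample class on $\overline Z$ pulls back to a vector of positive square in $v^\perp$. By Lemma~\ref{small}(1), the curves contracted by $S\to\overline Z$ lie in $v^\perp$. The pullbacks to $S$ of a divisor on $Z_i$ and of its transform on $Z_{i+1}$ differ only by such curves.

Hence $\lambda_v$ vanishes on $j_{X'}^*N^1(X')$. Thus $X'\to B'$ is adapted to $v$, where we use Lemma~\ref{small}(2) if $B'$ is a surface.

\paragraph{Links over a surface.}
The involution $\iota$ is unchanged. By Lemma~\ref{small}(1), $\lambda_v$ vanishes on the curves contracted by $S\to T$, so it can be computed after deleting finitely many points of $T$. We may then assume that $Z=Z'$ is smooth, and that $X$ and $X'$ are conic bundles over $T$ with smooth total spaces. The preimage in $X$ or $X'$ of a prime divisor of $T$ is reduced and irreducible, since the contractions are extremal.

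If $X\dashrightarrow X'$ is now an isomorphism in codimension one, then $\lambda_v(a_X)=\lambda_v(a_{X'})$. Otherwise $Z\to X$ and $Z\to X'$ are blowups of curves, with distinct exceptional divisors $E$ and $E'$, and $E+E'$ is the pullback of a curve in $T$. On $Z$ we have
\[ K_{X'}-K_X=E-E'=2E-(E+E') .\]
As $\lambda_v$ vanishes on $\iota$-invariant divisors, $\lambda_v(a_{X'})\equiv\lambda_v(a_X)\pmod2$.

\paragraph{Links over a curve.}
Let $F$ be the fibre class of $S\to T$ and let $C$ be the generic fibre. Then $F\in v^\perp$, so every divisor on $C$ has even degree. By Lemma~\ref{small}(1), $\lambda_v$ vanishes on fibre components and descends to $\Pic C$. By Lemma~\ref{small}(3) we may replace it by any of the functionals
\[ \lambda=\lambda_v+\tfrac s2\deg,\qquad s\in\ZZ .\]
We evaluate these on divisors of the generic fibre $Z_\KK=Z'_\KK$ by restricting to $C$.

Let $A$ be the pullback to $Z_\KK$ of $-K_{X_\KK}$, and put $d=A^2$. If $B=T$, being adapted means that $\lambda(A)=0$. If $B$ is a surface, then $B_\KK\cong\PP^1_\KK$ by Tsen's theorem; let $f$ be the class of a fibre over a $\KK$-point. By Lemma~\ref{small}(2), being adapted then means that $\lambda(f)=0$ and $\lambda(A)$ is even. Define $A'$ and $f'$ in the same way.

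If $\rho(Z_\KK)=1$ then $B=B'=T$ and $A=A'$, and we are done. Otherwise $Z_\KK$ is a del Pezzo surface of Picard rank two, whose two extremal contractions come from the two ends of the link. Suppose that the first is the blowup of a point of degree $\delta$, with exceptional curve $E$. Both $d$ and $\delta$ are even. By the classification of surface links \cite[Theorem 2.6]{isk}, either $(d,\delta)=(8,2)$ and the other contraction is a conic bundle, or $d-\delta\in\{2,4\}$ and the other contraction is onto a del Pezzo surface of the same degree $d$. So there are three cases.

\emph{Two birational contractions.} The classes $A$ and $A'$ have the same square and the same anticanonical degree, so $A+A'=\frac{2d}{d-\delta}(A-E)$. If $\lambda(A)=0$ then $\lambda(A')$ is divisible by $d/2$. Since $\deg A'=d$, a change of $s$ gives $\lambda(A')=0$.

\emph{One birational contraction and one conic bundle, in either order.} Let $E$ be the exceptional curve and $f$ the fibre class. The two anticanonical classes are $2(f+E)$ and $2f+E$, where $\deg f=\deg E=2$. The parity of $\lambda(f+E)$ does not depend on $s$. Each end is adapted for some $s$ exactly when this number is even.

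\emph{Two conic bundles.} Here $A=A'$ and $f+f'=\frac4dA$. Suppose that $\lambda(f)=0$ and $\lambda(A)$ is even. Then $\lambda'=\lambda-\frac12\lambda(f')\deg$ satisfies $\lambda'(f')=0$ and $\lambda'(A)=-\lambda(A)$.
\end{proof}

The source of $\varphi$ is adapted to $v_0$. By Proposition~\ref{adapted} the target is adapted to some $v\in\sC$, which means that $v\perp\gamma gh$. By Lemma~\ref{small}(1), $v$ is also orthogonal to $\gamma gR$, so $v=\pm\gamma gv_0$. Now \eqref{gv} and \eqref{gammav} give
\[ 1-4m\equiv\pm1\pmod{m(2m-1)}, \]
which is false for $m\ge3$. So $\varphi$ does not exist.

\subsection{The type $A_1+A_2$}\label{spinor}

In this case $\det M=-24$, and $M$ contains the isotropic vector $F_0=h-e-r_1$ of divisibility one from the proof of Proposition~\ref{nonnodal}. The previous argument does not apply, and we use a spinor character instead.

\begin{lem}\label{chain}
There is a constant $N_1\ge24$, independent of $m$, with the following property. The vectors $F_0$ and $\gamma gF_0$ are joined by a sequence of primitive isotropic vectors, in which any two consecutive terms lie in a hyperbolic sublattice $P\subset L$ with $|\det P|\le N_1$.
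\end{lem}
\begin{proof}
We attach a set of vectors to each Mori fibre space in the factorisation of $\varphi$. If $\dim B\le1$ it is $\{x_X\}$. If $\dim B=2$ it consists of the vectors in the closed positive cone of the invariant lattice $L^\iota$ which are primitive isotropic or have square in $(0,18]$.

The lattice $L^\iota$ is the invariant lattice of an involution of the unimodular lattice $H^2(S,\ZZ)$. So it is $2$-elementary, and there are finitely many possibilities for it. The group $O^+(L^\iota)$ is finitely generated and has finitely many orbits on the attached set. Hence any two vectors of this set are joined within it by a sequence whose consecutive intersection numbers are bounded by an absolute constant.

In a link over a surface the two attached sets are equal. In a link over a curve they share the fibre class. In a link over a point they are joined through the vector $z$ of Lemma~\ref{bound}. Also $F_0\cdot h=4$. So, for an absolute constant $N_2$, there is a sequence $F_0=x_0,\dots,x_l=\gamma gF_0$ in the closed positive cone with $x_i^2\le N_2$ and $x_i\cdot x_{i+1}\le N_2$. Its isotropic terms are primitive, and we may assume that $x_i\ne x_{i+1}$.

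Let $x_a$ and $x_b$ be successive isotropic terms. The vectors $x_a,x_{a+1}$ span a hyperbolic lattice with $|\det|\le N_2^2$. Adjoin $x_{a+2},\dots,x_b$ in turn, skipping those already in the rational span. The component of $x_{i+1}$ orthogonal to the current span is no longer than its component in the definite space $x_i^\perp$, whose square has absolute value at most $N_2^2$. Since $L$ has rank five, the saturation $P$ of the final span has $|\det P|\le N_2^8$.
\end{proof}

Call a hyperbolic sublattice $P$ \emph{small} if $|\det P|\le N_1$. Put $c=N_1!$ and assume that $c^3\mid m$. Small lattices have rank at most four, since $\det L=48n$. For each prime $p$ let
\[ \Omega_p=\{w\in L_p : w^2=-2n,\ w\equiv v_0\bmod (n/c)L_p\} .\]

\begin{lem}\label{local}
If $P$ is small, then $(P^\perp)_p$ meets $\Omega_p$ for every $p$, and $P^\perp\otimes\QQ$ contains a vector of square $-2n$.
\end{lem}
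\begin{proof}
The projection $v_1$ of $v_0$ to $P\otimes\QQ$ lies in $2nP^\vee\subset(2n/c)P$. So $(v_0-v_1)^2=-2n\varepsilon$ with $\varepsilon\in1+(2n/c)\ZZ$. If $p\mid n$ then $\varepsilon$ has a square root in $1+(n/c)\ZZ_p$, and $(v_0-v_1)/\sqrt\varepsilon\in\Omega_p$.

If $p\nmid n$ then $(P^\perp)_p$ is unimodular, and the congruence defining $\Omega_p$ is vacuous. When $P^\perp$ has rank at least two, it represents $-2n$ over $\ZZ_p$, and the Hasse--Minkowski theorem gives the rational vector. When it has rank one, comparing determinants shows that $\varepsilon$ equals $24|\det P|$ up to a rational square. Every prime factor of $24|\det P|$ divides $n$, and $\varepsilon$ is a unit at such primes. So $\varepsilon$ is a rational square, and $(v_0-v_1)/\sqrt\varepsilon$ is a rational vector which generates $(P^\perp)_p$ for all $p\nmid n$.
\end{proof}

\paragraph{The character.}
Let $F$ be a primitive isotropic vector in a small lattice. The space $V_F=(F^\perp/\ZZ F)\otimes\QQ$ is ternary of determinant $-48n$. For $v,w\in F^\perp\otimes\QQ_p$ of square $-2n$, choose a rotation $\rho$ of $V_F\otimes\QQ_p$ taking $v$ to $w$, and form the Hilbert symbol
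\[ [v,w]_p=(-6,\theta(\rho))_p .\]
This does not depend on $\rho$. Indeed the plane orthogonal to $v$ has determinant $24$, so the spinor norms of its rotations are norms from $\QQ_p(\sqrt{-6})$. Clearly $[v,w]_p[w,w']_p=[v,w']_p$.

We have $[w,w']_p=1$ whenever $w,w'\in\Omega_p$ are orthogonal to $F$. For $p\mid n$ take $\rho=s_{w+w'}s_w$. Its spinor norm is $4+(w-w')^2/2n\in4+(n/c^2)\ZZ_p$, which is a square. For $p\nmid n$, Witt's theorem over $\ZZ_p$ gives a rotation $\rho$ of the unimodular lattice $(F^\perp/\ZZ F)_p$, and its spinor norm is a unit.

By Lemma~\ref{local} we can choose $v\in F^\perp\otimes\QQ$ of square $-2n$, and $w_p\in\Omega_p$ orthogonal to $F$. Define
\[ \chi(F)=\prod_p[v,w_p]_p .\]
Almost all factors are $1$, because $v\in\Omega_p$ for almost all $p$. The product is independent of the $w_p$ by the previous paragraph. It is independent of $v$ by Hilbert reciprocity, since rotations of the definite space $V_F$ have positive spinor norm.

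If non-proportional $F,F'$ lie in the same small lattice $P$, we can choose $v$ and all the $w_p$ orthogonal to $P$. Both $V_F$ and $V_{F'}$ are identified with $\langle F,F'\rangle^\perp\otimes\QQ$, so $\chi(F)=\chi(F')$. By \eqref{gammav} one of $\pm\gamma$ preserves every $\Omega_p$, so $\chi$ is $\gamma$-invariant. Lemma~\ref{chain} now gives $\chi(F_0)=\chi(gF_0)$.

\paragraph{The contradiction.}
Taking $v=w_p=v_0$ shows that $\chi(F_0)=1$. For $gF_0$ take $v=gv_0$. By \eqref{gv} we can take $w_p=v$ if $p\nmid2m-1$, and $w_p=-v$ if $p\mid2m-1$. The vector $y=g(h-2e)$ has square $-4$ and is orthogonal to $v$ and $gF_0$. The rotation $s_vs_y$ takes $v$ to $-v$ and has spinor norm $2n$. Therefore
\[ \chi(gF_0)=\prod_{p\mid2m-1}(-6,2n)_p=\left(\frac{-6}{2m-1}\right)=-1, \]
since $2m-1\equiv-1\pmod{24}$. So $\varphi$ does not exist in this case either.

\section{Conclusion}\label{conclusion}

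\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $\Delta$ is not Du Val. By Proposition~\ref{product}, Example~\ref{cubics} and \eqref{absorb}, $\omega_\Delta$ is equivalent to one of
\[ dw\wedge dx\wedge dy,\qquad \frac{dw}w\wedge\frac{dx}x\wedge\frac{dy}y,\qquad \frac{dw}w\wedge\omega_Q\quad\text{with $Q$ a smooth cubic}. \]
The first is the form of $(\PP^3,4H)$, which is not log canonical. The other two belong to log canonical pairs on $\PP^1\times\PP^2$, whose minimal centres are a point and the curve $Q=0$ respectively. Isomorphic smooth plane cubics are projectively equivalent. This proves (1), and also (2) in coregularity at most one.

Next let $\Delta_1,\Delta_2$ be non-exceptional Du Val quartics with the same minimal resolution $S$. Suppose that one of them is as in Proposition~\ref{ten}. Then $\Pic S$ has rank $11$ and all its intersection numbers are even, so the other also has type $10A_1$. Comparing determinants, its hyperplane class and exceptional curves form a second basis of $\Pic S$. The two bases differ by an element of $O^+(\Pic S)$, so $\omega_{\Delta_1}\simeq\omega_{\Delta_2}$ by Propositions~\ref{start}, \ref{ten} and~\ref{edges}.

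In all other cases, Propositions~\ref{nonnodal}, \ref{nodal}, \ref{kneser} and~\ref{edges} show that $\sI$ contains a vector $F$ of divisibility one, and that $\omega_{\Delta_1}\simeq\omega_F\simeq\omega_{\Delta_2}$ for every such $F$. Taking $A$ in Proposition~\ref{indep} to be three times a section gives the Weierstrass normal form. The converse in (2) is the invariance of $\Sigma(\Delta)$.

Finally, the quartics of \S\ref{examples} prove (3), by \S\ref{thirteen} and \S\ref{spinor}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{afm} E. Alves da Silva, F. Figueroa and J. Moraga, \emph{Algebraic tori in the complement of quartic surfaces}, arXiv:2411.03506.
\bibitem{acm} C. Araujo, A. Corti and A. Massarenti, \emph{Birational geometry of Calabi--Yau pairs and 3-dimensional Cremona transformations}, J. Reine Angew. Math. 832 (2026), 1--57.
\bibitem{apz} C. Araujo, D. Paiva and S. Zikas, \emph{On Gizatullin's problem for quartic surfaces of Picard rank 2}, Algebr. Geom. 13 (2026), 866--897.
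\bibitem{blz} J. Blanc, S. Lamy and S. Zimmermann, \emph{Quotients of higher-dimensional Cremona groups}, Acta Math. 226 (2021), 211--318.
\bibitem{be} S. Brandhorst and N. D. Elkies, \emph{Equations for a K3 Lehmer map}, arXiv:2103.15101.
\bibitem{ck} A. Corti and A.-S. Kaloghiros, \emph{The Sarkisov program for Mori fibred Calabi--Yau pairs}, Algebr. Geom. 3 (2016), 370--384; arXiv:1504.00557.
\bibitem{ducat} T. Ducat, \emph{Quartic surfaces up to volume preserving equivalence}, arXiv:2212.02151.
\bibitem{ek} N. D. Elkies and A. Kumar, \emph{K3 surfaces and equations for Hilbert modular surfaces}, arXiv:1209.3527.
\bibitem{huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem{isk} V. A. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996), 585--652.
\bibitem{kollar} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.
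\bibitem{kmmt} J. Koll\'ar, Y. Miyaoka, S. Mori and H. Takagi, \emph{Boundedness of canonical $\QQ$-Fano 3-folds}, Proc. Japan Acad. Ser. A 76 (2000), 73--77.
\bibitem{lmv} K. Loginov, J. Moraga and A. Vasilkov, \emph{Toric models of smooth Fano threefolds}, arXiv:2407.09420.
\bibitem{mella} M. Mella, \emph{Birational geometry of rational quartic surfaces}, arXiv:1905.03976.
\bibitem{mm} R. Miranda and D. R. Morrison, \emph{Embeddings of integral quadratic forms}, manuscript, 2009.
\bibitem{mo} J. Moraga and T. Oda, \emph{Cluster type boundaries on $\PP^3$}, arXiv:2611.35850.
\bibitem{mp} S. Mori and Yu. Prokhorov, \emph{On $\QQ$-conic bundles}, Publ. Res. Inst. Math. Sci. 44 (2008), 315--369.
\bibitem{nikulin} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.
\bibitem{oguiso} K. Oguiso, \emph{Isomorphic quartic K3 surfaces in the view of Cremona and projective transformations}, arXiv:1602.04588.
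\bibitem{omeara} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{sd} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974), 602--639.
\end{thebibliography}

\end{document}
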